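# Which paraparticles can emerge in more than one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paraparticles with $R$-matrix statistics can be defined in any spatial dimension, and every unitary $R$-matrix is realized in a spin chain. In two and three dimensions only special $R$-matrices have been realized. Here we determine exactly which ones can be. We attach to $R$ an exchange rank, the operator Schmidt rank of the gate that exchanges two groups of particles. We prove that $R$ emerges in a lattice of finite-dimensional spins in dimension $d\ge2$ if and only if this rank is finite. In that case $R$ comes from a finite gauge group and has an exactly solvable model in every dimension. Necessity is proved without assuming an energy gap or a categorical description of the excitations. We also show that nontrivial exclusion statistics is impossible for $d\ge2$ when the operators are only quasi-local, and in solvable models with commuting constraints even when single particles cannot be created.

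*Introduction.* The usual list of particle statistics consists of bosons, fermions and, in two dimensions, anyons. Wang and Hazzard [1] added a family of paraparticles labeled by involutive solutions $R$ of the Yang-Baxter equation. These can differ from bosons and fermions in two ways. An exchange can rotate their internal labels, and their exclusion principle can give a new ideal gas. For example, $R=-\mathbb 1$ on $\mathbb C^m\otimes\mathbb C^m$ has the single-mode partition function $1+mx$.

Both effects were realized in Ref. [1] on an open chain, for every unitary $R$. In two dimensions the same paper gave a model with $m=4$ and indicated an extension to finite-dimensional triangular Hopf algebras. A three-dimensional model followed [2]. These higher-dimensional models all have ordinary exclusion statistics.

Wang [3] then related emergent paraparticles in three dimensions to finite gauge groups. That analysis assumes a gapped phase whose excitations form a symmetric fusion category, and it lists $R=\pm\mathbb 1$ as lying beyond this description. Ref. [4] classifies the unitary $R$-matrices that allow pair creation. Nontrivial exclusion statistics has been studied and simulated in chains [5–7]. The general no-go theorems [8,9] rest on assumptions that emergent paraparticles evade [1,4]. To our knowledge, it has remained open which $R$-matrices a local spin system can realize for $d\ge2$.

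In this paper we answer this question. Theorem 1 gives a necessary and sufficient condition on $R$, and shows that the answer is the same in all dimensions $d\geq 2$. Theorems 2 and 3 rule out nontrivial exclusion statistics under two further sets of hypotheses.

*Basic formalism.* Let $V=\mathbb C^m$. Let $R$ be a unitary on $V\otimes V$ with $R^2=\mathbb 1$ and $R_1R_2R_1=R_2R_1R_2$, where $R_j$ acts on factors $j$ and $j+1$. The $R_j$ generate a representation of $S_n$ on $V^{\otimes n}$. With $R^{ab}_{cd}=\langle ab|R|cd\rangle$, the paraparticle operators of Ref. [1] satisfy $\hat\psi^-=(\hat\psi^+)^\dagger$ and

$$
\hat\psi^-_{ia}\hat\psi^+_{jb}=\sum_{cd}R^{ac}_{bd}\hat\psi^+_{jc}\hat\psi^-_{id}+\delta_{ij}\delta_{ab},\qquad
\hat\psi^+_{ia}\hat\psi^+_{jb}=\sum_{cd}R^{cd}_{ab}\hat\psi^+_{jc}\hat\psi^+_{id}.\tag{1}
$$

For $N$ modes, the bilinears $\hat e_{ij}=\sum_a\hat\psi^+_{ia}\hat\psi^-_{ja}$ represent $\mathfrak{gl}_N$ on the Fock space. With $\hat n_i=\hat e_{ii}$, the character of this representation is

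$$
\mathrm{Tr}\prod_i x_i^{\hat n_i}=\prod_i z_R(x_i).\tag{2}
$$

The exclusion statistics is *trivial* if $z_R(x)=(1+x)^{m_-}(1-x)^{-m_+}$ for some integers $m_\pm\ge0$.

To define emergence we keep only part of the axioms of Refs. [2,3]. Consider the box $\Lambda=\{1,\dots,L\}^d$, with $N=L^d$ sites and at most $q$ states per site. Distances are taken in the maximum norm. A list $\mathbf i$ of $n$ sites is *dilute* if its entries are more than $r$ apart. For each dilute list, let $u\mapsto|\mathbf i;u\rangle$ be an isometry from $V^{\otimes n}$ into the spin Hilbert space. The empty list gives a state $|G\rangle$. We require the following whenever the lists involved are dilute.

**(E1) Exchange.** $|\dots i_j,i_{j+1}\dots;u\rangle=|\dots i_{j+1},i_j\dots;R_ju\rangle$.

**(E2) Motion.** For neighboring sites $i,j$, an operator $\hat M_{ji}$ supported within distance $r$ of $\{i,j\}$ satisfies $\hat M_{ji}|i,\mathbf i;u\rangle=|j,\mathbf i;u\rangle$.

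**(E3) Port.** There are a site $o$ and operators $\hat c^\pm_a$, supported on the cube $O$ of radius $r$ around $o$, such that
$$
\hat c^+_a|\mathbf i;u\rangle=|o,\mathbf i;a\otimes u\rangle,\qquad \hat c^-_a|o,\mathbf i;b\otimes u\rangle=\delta_{ab}|\mathbf i;u\rangle .
$$

We say that $R$ *emerges in dimension $d$* if, for some fixed $q$ and $r$, these conditions hold for arbitrarily large $L$. No Hamiltonian enters the definition. The port is where labels are prepared and read; in the two-dimensional model of Ref. [1] it is a corner. We write $Q\le q^{(2r+1)^d}$ for the Hilbert space dimension of $O$.

*Particle exchange statistics.* Let $R_{l,k}:V^{\otimes l}\otimes V^{\otimes k}\to V^{\otimes k}\otimes V^{\otimes l}$ represent the permutation that moves the first $l$ particles past the next $k$. Define a matrix

$$
(W_n)_{(u',u),(v',v)}=\langle u'v'|R_{l,k}|vu\rangle .\tag{3}
$$

Here $u,u'$ are basis words of any common length $k\le n$, and $v,v'$ are basis words of any common length $l\le n$. The *exchange rank* is $\chi(R)=\sup_n\operatorname{rank}W_n$. It equals $1$ for bosons and $2$ for fermions.

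**Theorem 1.** *For a unitary $R$ and $d\ge2$, the following are equivalent.*

*(a) $R$ emerges in dimension $d$.*

*(b) $\chi(R)<\infty$.*

*(c) There are a finite group $\Gamma$, an irreducible unitary representation $\sigma$ on a space $\mathcal K$, an $m$-dimensional unitary representation $U=U_+\oplus U_-$, and a unitary $X:V\otimes\mathcal K\to U\otimes\mathcal K$ with*
$$
[U(g)\otimes\sigma(g)]X=X[\mathbb 1\otimes\sigma(g)],\qquad X_1X_2R=S\,X_1X_2 .\tag{4}
$$
*Here $X_j$ acts on the $j$th factor and on $\mathcal K$, and $S$ is the swap on $U\otimes U$ with a minus sign on $U_-\otimes U_-$.*

*(d) In every dimension, and for any box and any two sites $o\ne s$, there is a sum $\hat H_1$ of commuting local projectors whose ground space is the Fock space of $R$. The operators $\hat n_i$ and the nearest-neighbor $\hat e_{ij}$ are local, and both $o$ and $s$ are ports. The range and the qudits on a site do not depend on $L$. Unless $z_R$ is a polynomial, each site also carries at most $m$ oscillators.*

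*Moreover, every realization of (E1)–(E3) for arbitrarily large $L$ satisfies $\chi(R)\le Q^3$.*

At the second port $s$, particles are added at the end of the list. The data in (c) describe a defect $\sigma$ that absorbs the particle. Such data were used in Refs. [2,3], and they underlie the classification of triangular Hopf algebras [10]. The new assertion is that locality alone forces them to exist.

We prove (a)$\Rightarrow$(b) here. The implication (b)$\Rightarrow$(c) is proved in Sec. S1, and (c)$\Rightarrow$(d)$\Rightarrow$(a) in Methods. The process below is a many-particle version of the one-point game of Ref. [3], and Schmidt rank is a standard tool for bounding communication [11].

Take two rays from $o$ along different axes, each of length at least $n(r+1)$. This is the only use of $d\geq2$. On each ray mark $n$ parking sites, at distances $r+1,2(r+1),\dots$ from $o$. The $r$-neighborhoods of the two rays intersect exactly in $O$.

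For a word $u$ of length $k\le n$, let $\hat A^+(u)$ create its letters at $o$, last letter first, and park them on the first $k$ parking sites of the first ray, farthest site first. Let $\hat A^-(u')$ bring them back, nearest first, and annihilate them with the letters of $u'$. Define $\hat B^\pm$ in the same way on the second ray. All intermediate lists are dilute, so (E1)–(E3) give

$$
\hat B^-(v')\hat A^-(u')\hat B^+(v)\hat A^+(u)|G\rangle=\langle u'v'|R_{l,k}|vu\rangle\,|G\rangle .\tag{5}
$$

Split the lattice into $O$, the rest $\Lambda_A$ of the neighborhood of the first ray, and the remainder $\Lambda_B$. Let $s_1$ and $s_2$ be the Schmidt ranks of $|G\rangle$ across the cuts $\Lambda_AO\,|\,\Lambda_B$ and $\Lambda_A\,|\,O\Lambda_B$. Both are finite and nonzero.

Record $(u',u)$ in a register on side $A$ and $(v',v)$ in a register on side $B$, and sum Eq. (5) over all the indices of $W_n$. The right side becomes the vector $W_n\otimes|G\rangle$. With $O$ on side $B$, its Schmidt rank is $s_2\operatorname{rank}W_n$.

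The left side is obtained from $|G\rangle$ by four linear maps. Each acts on one side only, provided $O$ is placed on that side, and so cannot raise the Schmidt rank. In between, $O$ crosses the cut three times, and each crossing multiplies the rank by at most $Q$. Hence

$$
s_2\operatorname{rank}W_n\le Q^3s_1 .
$$

Interchanging the roles of the rays gives $s_1\operatorname{rank}W_n\le Q^3s_2$. Multiplying the two inequalities removes the entanglement of $|G\rangle$ and leaves $\operatorname{rank}W_n\le Q^3$. Since $n$ is arbitrary, $\chi(R)\le Q^3$. ∎

Theorem 1 has several direct consequences.

- For $R=\pm\mathbb 1$, the block of $W_n$ with $k=l=n$ is a permutation matrix of size $m^{2n}$, up to a sign. These paraparticles do not emerge for $m\ge2$ and $d\ge2$.
- By Eq. (4), $X_1\cdots X_n$ intertwines the representations of $S_n$ generated by $R$ and by $S$. So every $R$ that emerges for $d\geq2$ has trivial exclusion statistics, with $m_\pm=\dim U_\pm$.
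- Trivial exclusion statistics is not sufficient. Let $m=2$, $R|aa\rangle=|aa\rangle$, $R|12\rangle=\omega|21\rangle$ and $R|21\rangle=\bar\omega|12\rangle$, with $|\omega|=1$. Then $z_R=(1-x)^{-2}$ for all $\omega$. The nonzero entries of $W_n$ are $\omega^{l_1k_2-l_2k_1}$, where $k_a$ and $l_a$ count the letter $a$ in $u$ and $v$. Thus $\chi$ is the square of the order of $\omega$, and $R$ emerges exactly when $\omega$ is a root of unity.
- By Schur's lemma, $\sigma$ and $U$ determine $X$ up to a unitary on $V$. Only countably many $R$-matrices therefore emerge, up to a change of basis.

The bound on $Q$ has the right form. For fixed $m$ and $d$, our models use $O(1+\log\chi)$ qubits per site, while any port needs at least $\frac13\log_2\chi$.

*Generalized exclusion statistics.* One might hope to recover nontrivial exclusion statistics by giving up strict locality. We say that (E2) and (E3) hold *with error $\varepsilon$* under the following conditions.

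- Each $\hat M_{ji}$ is unitary and satisfies (E2) up to an error $\varepsilon\|u\|$ in norm.
- A unitary on $O$ and an external register with basis $|0\rangle,\dots,|m\rangle$ maps every unit vector $\sum_{a\ge1}|a\rangle|\mathbf i;u_a\rangle$ to within $\varepsilon$ of $|0\rangle|o,\mathbf i;\sum_aa\otimes u_a\rangle$.

**Theorem 2.** *Let $R$ be unitary with nontrivial exclusion statistics, and let $d\ge2$. There is a constant $c>0$, depending only on $R$, $q$ and $d$, with the following property. For every $r\ge1$ and all sufficiently large $L$, if (E1) holds and (E2), (E3) hold with range $r$ and error $\varepsilon$, then*
$$
\varepsilon\ge c\,r^{-dm-1}.
$$

Quasi-local operators, such as those produced by quasi-adiabatic continuation in a gapped phase [12], have truncation errors that decay faster than any power of $r$. Theorem 2 excludes realizations by such operators.

One might also give up the port and ask only for the spectrum of a free paraparticle gas. This is the form in which the two-dimensional model of Ref. [1] is solved: commuting constraints select a sector, and local hopping terms act on it as the $\hat e_{ij}$.

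**Theorem 3.** *Let $d\ge2$, fix $q$ and $r$, and let $R$ be an involutive $R$-matrix, not necessarily unitary. Suppose that for arbitrarily large $L$ the following hold.*

*(i) There are projectors $\hat P_i$ and Hermitian operators $\hat n_i$, each supported within distance $r$ of $i$, and they all commute. Let $\Phi$ be the common range of the $\hat P_i$.*

*(ii) For neighboring $i,j$ there are operators $\hat e_{ij}=\hat e_{ji}^\dagger$, supported within distance $r$ of $\{i,j\}$, that preserve $\Phi$.*

*(iii) As a module over these $\hat n_i$ and $\hat e_{ij}$, the space $\Phi$ consists of $D\geq1$ copies of the Fock space of $R$, with $\log D=o(N)$.*

*Then $z_R(x)=(1+x)^m$.*

Every such model therefore has the spectrum of $m$ flavors of free fermions. In particular, the ideal gases with $z_R=1+mx$ ($m\ge2$) and $z_R=1+mx+x^2$ ($m\ge3$) of Ref. [1] cannot be obtained this way. The proof uses only the character (2), so it also covers the transtatistics of Ref. [13].

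*Outlook.* For $d\ge2$, what distinguishes emergent paraparticles is their exchange statistics, and Theorem 1 lists all the possibilities. Three limits of these results should be stated. The obstructions use finite-dimensional sites, as does the known obstruction to a Hall conductance in commuting models [14], and they say nothing about rotors or continuum fields. For quasi-local operators we have excluded nontrivial exclusion statistics, but not every $R$ of infinite rank. Finally, without a port we have treated only commuting constraints.

## Methods

*Solvable models in any dimension.* We prove (c)$\Rightarrow$(d). The construction is a lattice gauge theory [15] with two defects, following the picture of Refs. [2,3]. Let $X_{\alpha a}\in\mathrm{End}\,\mathcal K$ be the entries of $X$, in a basis of $U$ adapted to $U_\pm$.

The operator $\sum_\alpha X_{\alpha b}X_{\alpha a}^\dagger$ commutes with $\sigma$, so it is a scalar. Its trace is that of $\sum_\alpha X^\dagger_{\alpha a}X_{\alpha b}=\delta_{ab}$. Hence

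$$
\sum_\alpha X_{\alpha b}X_{\alpha a}^\dagger=\delta_{ab}.\tag{6}
$$

This argument uses only unitarity, irreducibility and the first relation in Eq. (4).

On each site put ordinary modes $\hat f_{i\alpha}$ transforming under $U$, bosonic for $U_+$ and fermionic for $U_-$. Put $\mathcal K$ at $o$ and its dual at $s$. Together these two spaces form $\mathrm{End}\,\mathcal K$, on which $\Gamma$ acts by conjugation. Let $\Phi_0$ be the $\Gamma$-invariant subspace of the whole system. Define

$$
|G\rangle\propto|0\rangle\otimes\mathbb 1_{\mathcal K},\qquad \hat\psi^+_{ia}=\sum_\alpha\hat f^\dagger_{i\alpha}X_{\alpha a},\tag{7}
$$

where $X_{\alpha a}$ acts by left multiplication, that is, at $o$. These operators are $\Gamma$-invariant.

The relation $X_1X_2R=SX_1X_2$ gives the second relation in Eq. (1). Its equivalent form $X_1^\dagger SX_1=X_2RX_2^\dagger$ gives the first. Unitarity of $X$ gives $\hat e_{ij}=\sum_\alpha\hat f^\dagger_{i\alpha}\hat f_{j\alpha}$.

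By Schur's lemma, every intertwiner $\mathcal K\to U^{\otimes n}\otimes\mathcal K$ has the form $X_1\cdots X_n(u\otimes\mathbb 1)$ with $u\in V^{\otimes n}$. The $\hat\psi^+_{ia}$ therefore generate all of $\Phi_0$ from $|G\rangle$, and $\Phi_0$ is the Fock space of $R$.

The operators $\hat\psi^\pm_{oa}$ form the first port. For the second, use $\sum_\alpha\hat f^\dagger_{s\alpha}X_{\alpha a}$ with right multiplication, and insert the total fermion parity $(-1)^{\hat N_F}$ to the right of each fermionic $\hat f^\dagger_{s\alpha}$. This operator appends $(s,a)$ to the end of the list. By Eq. (6), its adjoint removes it.

Three standard steps turn this system into a local spin model.

1. If $U_-\neq0$, add a dimerized Majorana chain [16] along a path from $o$ to $s$, with unpaired modes $\gamma_o,\gamma_s$. Impose its dimer constraints and even total parity. On the resulting space the fermions are represented by $i\gamma_o\hat f$, their bilinears are unchanged, and $i\gamma_o\gamma_s=\pm(-1)^{\hat N_F}$. The fermionic factors in the two ports become $\gamma_o\hat f^\dagger_{o\alpha}$ and $\gamma_s\hat f^\dagger_{s\alpha}$, up to phases. Both are even and local.

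2. Put $\mathbb C[\Gamma]$ on each edge. Impose the commuting projectors for Gauss's law at each site and for flatness on each plaquette. On a box, every flat configuration has the form $g_{ij}=g_ig_j^{-1}$. Hence
$$
\phi\mapsto\sum_{\{g_i\}}\Big(\bigotimes_ig_i\Big)\phi\otimes|\{g_ig_j^{-1}\}\rangle
$$
maps $\Phi_0$ isometrically, up to normalization, onto the common range of these projectors. Invariant on-site operators are unchanged, and $\hat e_{ij}$ becomes $\sum_{\alpha\beta}\hat f^\dagger_{i\alpha}U(g_{ij})_{\alpha\beta}\hat f_{j\beta}$.

3. Apply the Bravyi-Kitaev encoding [17] to the fermions. Use the graph that joins the modes of each site in a tree and joins neighboring sites by one edge. The encoding represents Majorana bilinears by local Pauli operators with the same commutation relations. It identifies the even sector with the joint $+1$ eigenspace of one stabilizer per plaquette, and the stabilizers commute with the represented operators. No cycle lies within a site, so the on-site algebras are represented exactly, and all the constraints remain commuting projectors.

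Let $\hat H_1$ be the sum of the projectors that penalize these constraints. This proves (d). The Hamiltonian $\hat H_1+\sum_i\hat n_i$ has the unique ground state $|G\rangle$ and a gap of at least $1$.

For (d)$\Rightarrow$(a), take $\hat M_{ji}=\hat e_{ji}$ and $\hat c^\pm_a=\hat\psi^\pm_{oa}$. Dilute states have at most one particle per site, so the oscillators can be truncated to one quantum. ∎

*Proof of Theorem 2.* For any state $\rho$ of a $Q$-dimensional system $O$ and a second system, averaging over the $Q^2$ Weyl unitaries on $O$ gives

$$
\rho\le Q^2\,\frac{\mathbb 1_O}{Q}\otimes\mathrm{Tr}_O\,\rho .\tag{8}
$$

We use the following results of Lechner, Pennig and Wood [18]. For unitary $R$ there are finitely many positive integers $\lambda_j,\mu_j$ with
$$
z_R(x)=\prod_j(1+\mu_jx)\Big/\prod_j(1-\lambda_jx).
$$
The spectrum of the partial trace $\tau=\mathrm{Tr}_2R$ consists of $\lambda_j$ copies of each $\lambda_j$ and $\mu_j$ copies of each $-\mu_j$. Finally, $R(\tau\otimes\mathbb 1)R=\mathbb 1\otimes\tau$.

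If the exclusion statistics is nontrivial, $\tau$ has an eigenvalue $\pm t$ with $t\ge2$. Its eigenspace $V'$ has dimension $gt$ for an integer $1\le g\le m/2$. By the last identity, $R$ maps the product of two eigenspaces to the product in the opposite order. So $\pm R$ restricts to an $R$-matrix $R'$ on $V'$ whose partial trace is $t\mathbb 1$. A $k$-cycle then has trace $gt^k$ in the representation generated by $R'$.

Let $\Pi$ be the $R'$-symmetrizer on $V'^{\otimes n}$, and put $c_n=\binom{n+g-1}{n}$. Composing a permutation of the first $n$ factors with the block exchange doubles the length of each of its cycles. The cycle-index formula therefore gives

$$
M:=\mathrm{Tr}\,\Pi=[x^n](1-tx)^{-g}=t^nc_n,
$$
$$
\mathrm{Tr}[R'_{n,n}(\Pi\otimes\Pi)]=\mathrm{Tr}[R'_{n,n}(\Pi\otimes\mathbb 1)]=[x^n](1-t^2x)^{-g}=t^{2n}c_n .\tag{9}
$$

Let Alice and Bob load their registers with $u$ and $v$, drawn uniformly from an orthonormal basis of the range of $\Pi$. They run the process (5) with the unitary operations, passing $O$ back and forth. This takes at most $8n^2(r+1)$ operations, so the final state has error at most $\delta=8n^2(r+1)\varepsilon$.

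Ideally, the amplitude for Alice to end with $v$ and Bob with $u$ is $\langle vu|R_{n,n}|vu\rangle$. By Eq. (9), its average has modulus $1/c_n$. If $\delta\le1/(2c_n)$, Bob thus identifies $u$ with probability at least $1/(4c_n^2)$.

On the other hand, Alice sends $O$ to Bob only twice. Replace it each time by a maximally mixed state. By Eq. (8), this lowers Bob's success probability by a factor of at most $Q^4$. After the replacement his state is independent of $u$, so he succeeds with probability at most $1/M$. This is the usual dense-coding bound [19]. We conclude that

$$
\delta\le\frac1{2c_n}\quad\Longrightarrow\quad t^n\le4c_nQ^4 .\tag{10}
$$

We have $c_n\le(n+1)^{g-1}$ and $Q\le q^{(2r+1)^d}$. So for a suitable constant $C$, the conclusion of Eq. (10) fails at $n=\lceil Cr^d\rceil$ for all $r$. For this $n$ and $L>2n(r+1)$, it follows that $\varepsilon>[16n^2(r+1)c_n]^{-1}$. Since $g+1\le m$, the theorem follows. ∎

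*Proof of Theorem 3.* Since $\Phi$ is finite-dimensional, $z_R$ is a polynomial. Write $\log z_R(x)=\sum_{\ell\ge1}p_\ell x^\ell/\ell$. We will show that $|p_\ell|\le q$ for every $\ell\ge2$.

The action of $\mathfrak{gl}_N$ on $\Phi$ integrates to $GL_N$. By Eq. (2), a matrix $h$ has trace $D\exp[\sum_\ell p_\ell\,\mathrm{tr}(h^\ell)/\ell]$.

For a set $c$ of sites, let $\Phi_c\subset\Phi$ be the subspace with $\hat n_i=1$ on $c$ and $\hat n_i=0$ elsewhere. Take $h=\pi\,\mathrm{diag}(x_i)$, where $\pi$ is a permutation of $c$, and extract the coefficient of $\prod_{i\in c}x_i$. This gives

$$
\mathrm{Tr}_{\Phi_c}\,\pi=D\prod_{\text{cycles of }\pi\text{ in }c}p_{\text{length}} .\tag{11}
$$

The transposition of two neighboring modes is implemented on $\Phi$ by the local unitary $\exp[\frac{i\pi}2(\hat e_{ij}+\hat e_{ji}-\hat n_i-\hat n_j)]$. Any permutation of a connected set of sites is a product of such transpositions within that set.

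Fix $\ell\ge2$ and let $w=\lfloor L/(\ell+1)\rfloor$. For $j=0,\dots,\ell$, the $j$th *slab* consists of the sites whose first coordinate lies in $(jw+2r,(j+1)w]$. The *block* $B_j$ is the part of this slab with second coordinate greater than $r+1$. The *wall* consists of all sites with second coordinate $1$.

The blocks are more than $2r$ apart, and the wall is more than $r$ away from each of them. Each block has $k=(1-o(1))N/(\ell+1)$ sites. The set $Z$ of sites outside the blocks has size $O(L^{d-1})$.

Let $c_j$ be the union of all blocks except $B_j$, with indices taken modulo $\ell+1$. Let $\hat M_j$ implement the permutation that interchanges $B_{j-1}$ and $B_j$ by translation. We build it from transpositions in their two slabs and the wall. Then $\hat M_j$ is a unitary supported on $B_{j-1}\cup B_j\cup Z$, and it maps $\Phi_{c_{j-1}}$ onto $\Phi_{c_j}$.

The product $\hat M_{\ell+1}\cdots\hat M_1$ permutes $c_0$ in $k$ cycles of length $\ell$. By Eq. (11), its trace on $\Phi_{c_0}$ is $Dp_\ell^k$.

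The projector onto $\Phi_{c_0}$ is a product of commuting local projectors. It can therefore be written as $\hat P^{(0)}\cdots\hat P^{(\ell)}$, with $\hat P^{(j)}$ supported on $B_j\cup Z$. By Lemma S2, there is a projector $\Pi_j$ on $B_j$, of rank $e^{o(N)}$, that acts as the identity on $\Phi_{c_j}$. Hence

$$
Dp_\ell^k=\mathrm{Tr}\big[\Pi_0\hat M_{\ell+1}\Pi_\ell\hat M_\ell\cdots\Pi_1\hat M_1\Pi_0\,\hat P^{(0)}\cdots\hat P^{(\ell)}\big].\tag{12}
$$

Insert a basis of $Z$ next to each $\hat M_j$ and $\hat P^{(j)}$, and expand each $\Pi_j$ into rank-one projectors. This produces $e^{o(N)}$ terms.

In each term, $\hat P^{(j)}$ becomes a contraction on $B_j$. The operator $\hat M_j$ has its input on $B_{j-1}$ and its output on $B_j$ fixed by unit vectors, so it becomes a contraction from $B_j$ to $B_{j-1}$. These contractions compose along a single loop,
$$
B_1\to B_0\to B_\ell\to\dots\to B_2\to B_1 .
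$$
The piece of $\hat P^{(0)}$ contributes a scalar of modulus at most $1$. Each term is thus bounded by the dimension of $B_1$, and

$$
|p_\ell|^k\le q^ke^{o(N)} .
$$

Letting $L\to\infty$ gives $|p_\ell|\le q$. The series for $\log z_R$ then converges for $|x|<1$, so $z_R$ has no zero in that disk.

By Eq. (11), the function $\pi\mapsto\prod(p_{\text{length}}/m^{\text{length}})$ is a normalized character of $S_\infty$ that is multiplicative over cycles. Thoma's theorem [20] then gives
$$
z_R(x)=e^{\gamma x}\prod_j(1+\mu_jx)\Big/\prod_j(1-\lambda_jx)
$$
with nonnegative real parameters. Since $z_R$ is a polynomial with no zero in the unit disk, $z_R=\prod_j(1+\mu_jx)$ with $0<\mu_j\le1$. Its leading coefficient $\prod_j\mu_j$ is a positive integer, so every $\mu_j$ equals $1$. The linear coefficient shows that there are $m$ factors. ∎

## Supplementary Information

Sec. S1 completes the proof of Theorem 1. Sec. S2 proves the lemma used in Eq. (12).

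### S1. From finite exchange rank to a finite group

Define operators $T_{ab}$ on $\bigoplus_{k\ge0}V^{\otimes k}$ by $R_{1,k}(b\otimes u)=\sum_aT_{ab}u\otimes a$. Moving $l$ letters one at a time gives

$$
R_{l,k}(b_1\dots b_l\otimes u)=\sum_{a_1\dots a_l}T_{a_1b_1}\cdots T_{a_lb_l}\,u\otimes a_1\dots a_l .\tag{S1}
$$

The columns of $W_n$ are thus the matrices of products of at most $n$ of the $T_{ab}$, truncated to degree $k\le n$. Hence $\chi(R)=\dim\mathcal A$, where $\mathcal A$ is the unital algebra generated by the $T_{ab}$. This algebra is a quotient of the FRT bialgebra of $R$ [21].

Write $T=(T_{ab})$, and let $T^{(l)}=T_1\cdots T_l$ be the matrix appearing in Eq. (S1). Each $T^{(l)}$ is unitary, because $R_{l,k}$ is.

**Lemma S1.** *If $\dim\mathcal A<\infty$, then $\mathcal A$ is a Hopf $C^*$-algebra with unitary corepresentation $T$.*

*Proof.* The unitary $T$ lies in the finite-dimensional algebra $M_m(\mathcal A)$. So $T^\dagger=T^{-1}$ is a polynomial in $T$, and $\mathcal A$ is closed under adjoints.

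On $V^{\otimes k}\otimes V^{\otimes k'}$, the operator $T_{ab}$ acts as $\sum_cT_{cb}\otimes T_{ac}$. Restricting to these spaces and swapping the two factors therefore defines a coassociative $*$-homomorphism with $\Delta(T_{ab})=\sum_cT_{ac}\otimes T_{cb}$. The action in degree zero is a counit.

Suppose that a linear map $\varphi:\mathcal A\to\mathcal A$ satisfies $\mathrm{id}*\varphi=0$ in the convolution algebra. Then $T^{(l)}\varphi(T^{(l)})=0$, so $\varphi$ vanishes on the entries of every $T^{(l)}$. These entries span $\mathcal A$, so $\varphi=0$. The convolution algebra is finite-dimensional, and therefore $\mathrm{id}$ is invertible in it. The inverse is an antipode. ∎

Let $\mathcal C$ be the category of finite-dimensional unitary corepresentations of $\mathcal A$. It is a $C^*$-tensor category with conjugates and finitely many simple objects, each contained in some $T^{(l)}$.

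By Eq. (S1), a map $f:V^{\otimes l}\to V^{\otimes l'}$ is a morphism if and only if
$$
R_{l',k}(f\otimes\mathbb 1)=(\mathbb 1\otimes f)R_{l,k}\quad\text{for all }k .
$$
The relations of the symmetric group show that $R$ satisfies this condition, so every $R_{l,k}$ is a morphism. The same condition says that $R_{l,k}$ is natural in its first argument. Since $R_{k,l}=R_{l,k}^{-1}$, it is also natural in the second. The $R_{l,k}$ therefore extend to a unitary symmetry of $\mathcal C$.

We now use the Doplicher-Roberts theorem [22]. It states that a symmetric $C^*$-tensor category with conjugates, subobjects, direct sums and simple unit is unitarily equivalent, as a symmetric tensor category, to the representation category of a compact group $\mathcal G$. The symmetry on the group side is the graded swap defined by a central element whose square is the identity.

Call the equivalence $F$ and put $U=F(T)$. Then $F(R)=S$. The group $\mathcal G$ is finite because $\mathcal C$ has finitely many simple objects.

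The next step is the standard construction of a Galois object [23]. Regard $\mathcal A$ as the regular corepresentation, with the Haar inner product. For any unitary corepresentation $C$, left multiplication by the matrix $C$ is a unitary morphism from $C\otimes\mathcal A$ to $\dim C$ copies of $\mathcal A$. In particular $F$ preserves dimensions, so $|\mathcal G|=\dim\mathcal A=\chi$.

Apply $F$ to the morphism given by $T^\dagger$, and put $\mathcal K_0=F(\mathcal A)$. We obtain a unitary $\mathcal G$-intertwiner $Y:V\otimes\mathcal K_0\to U\otimes\mathcal K_0$, where $\mathcal G$ acts trivially on $V$. A morphism $f$ satisfies $fT^{(l)\dagger}=T^{(l')\dagger}f$. Because $F$ is a tensor functor, this becomes

$$
F(f)\,Y_l\cdots Y_1=Y_{l'}\cdots Y_1\,f .\tag{S2}
$$

Let $\mathcal B$ be the unital algebra generated by the entries of $Y$. It is closed under adjoints, by the argument in Lemma S1, and $\mathcal G$ acts on it by conjugation.

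Averaging over $\mathcal G$ shows that the invariant elements of $\mathcal B$ are spanned by operators $\langle\xi|Y_l\cdots Y_1|u\rangle$, where $\langle\xi|$ is an invariant functional on $U^{\otimes l}$. Every such functional is $F(f)$ for a morphism $f$ to the unit. By Eq. (S2), these operators are scalars. So the only invariant elements of $\mathcal B$ are scalars.

Choose a simple summand $\mathrm{End}\,\mathcal K'$ of $\mathcal B$, with stabilizer $\mathcal G_1\subset\mathcal G$. A $\mathcal G_1$-invariant element of this summand is also a scalar, because the sum of its translates over $\mathcal G/\mathcal G_1$ is $\mathcal G$-invariant.

Let $\Gamma$ consist of the pairs $(g,v)$, where $g\in\mathcal G_1$ and $v\in SU(\mathcal K')$ implements $g$ on the summand. This is a finite group, and $\sigma'(g,v)=v$ is irreducible. It follows that $\dim\mathcal K'\le\sqrt\chi$ and $|\Gamma|\le\chi^{3/2}$, which gives the qubit count quoted in the main text.

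The component of $Y$ in this summand is a unitary $\Gamma$-intertwiner. By Eq. (S2) with $f=R$, it satisfies $Y_2Y_1R=SY_2Y_1$.

Finally, let $\mathcal K$ be the dual of $\mathcal K'$, let $\sigma=\bar\sigma'$, and let $X_{\alpha a}$ be the transpose of $Y_{\alpha a}$. Transposition reverses the order of products, so Eq. (4) holds. Eq. (6), applied to $Y$, shows that $X$ is unitary. This proves (b)$\Rightarrow$(c). ∎

### S2. An empty block has few states

We use the hypotheses of Theorem 3 and the notation of its proof. The idea is that a bounded cluster of particles can always be partly annihilated by a local operator, even though no port was assumed.

**Lemma S2.** *For each $j$ there is a subspace $\mathcal S\subset\mathcal H_{B_j}$ of dimension $e^{o(N)}$ such that $\Phi_{c_j}\subset\mathcal S\otimes\mathcal H_{\Lambda\setminus B_j}$.*

*Proof.* Let $\Lambda'$ be the set of sites at distance more than $r$ from $B_j$. It is connected through the wall and contains $c_j$. For an $n$-site set $c\subset\Lambda'$, let $\mathcal S_n$ be the smallest subspace with $\Phi_c\subset\mathcal S_n\otimes\mathcal H_{\Lambda\setminus B_j}$. It does not depend on $c$, because transpositions within $\Lambda'$ act outside $B_j$.

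The projector onto $\Phi_c$ is a product of an operator on $B_j\cup Z$ and an operator outside $B_j$. It therefore maps a product state to a state of Schmidt rank at most $q^{2|Z|}$ across the boundary of $B_j$. The space $\Phi_c$ has a basis of $Dm^n$ such states, so

$$
\dim\mathcal S_n\le Dm^nq^{2|Z|}.\tag{S3}
$$

Put $Q_0=q^{2r(2r+1)^{d-1}}$ and $J=Q_0^2$. We claim that, for large $L$,

$$
\mathcal S_n\subset\mathcal S_0+\dots+\mathcal S_{n-1}\qquad(J\le n\le\ell k).\tag{S4}
$$

Given this, we can take $\mathcal S=\mathcal S_0+\dots+\mathcal S_{J-1}$. Since $J$ does not depend on $L$, Eq. (S3) then proves the lemma.

*Setup.* Let $y_0$ be a central site of another block, let $y_t$ be the site $t$ steps from it along the first axis, and put $r_0=J+r$. Let $I$ be the cube of radius $r_0$ around $y_0$. Let $C$ be the surrounding shell of thickness $2r$, and let $E$ be the rest of the lattice.

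Call $y_1,\dots,y_J$ the *inner* sites and $y_{r_0+3r+1},\dots,y_{r_0+3r+J}$ the *outer* sites. For $0\le t\le J$, let $c(t)$ occupy the first $t$ inner sites, the last $J-t$ outer sites, and $n-J$ fixed sites of $\Lambda'$ at distance more than $r_0+3r+J$ from $y_0$. For large $L$ there is room for these, since $\Lambda'$ contains $\ell$ blocks and the wall.

Transpositions along the segment from $y_1$ to the last outer site give unitaries $\hat V_t$ that map $\Phi_{c(0)}$ onto $\Phi_{c(t)}$. They touch $C$ only in a fixed set $O_0$ of $2r(2r+1)^{d-1}$ sites, whose Hilbert space has dimension at most $Q_0$.

Let $\Phi'\subset\Phi$ be the subspace in which all non-inner sites within distance $r_0+3r$ of $y_0$ are empty. It contains every $\Phi_{c(t)}$. Its projector is a product of commuting local projectors. Group those that meet $I$ into $\hat P_{\rm in}$ and the others into $\hat P_{\rm out}$. These two act on $I\cup C$ and $C\cup E$, respectively, and they commute.

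By the Bravyi-Vyalyi lemma [24], there is a decomposition $\mathcal H_C=\bigoplus_\nu C^{\rm in}_\nu\otimes C^{\rm out}_\nu$, preserved by both projectors, in which $\hat P_{\rm in}$ acts only on $I$ and $C^{\rm in}_\nu$, and $\hat P_{\rm out}$ acts only on $C^{\rm out}_\nu$ and $E$. Thus

$$
\Phi'=\bigoplus_\nu\Phi^{\rm in}_\nu\otimes\Phi^{\rm out}_\nu .\tag{S5}
$$

The number operators of the inner sites are supported in $I$, so they act on $\Phi^{\rm in}_\nu$. Those of the other sites not constrained to be empty are supported in $E$, so they act on $\Phi^{\rm out}_\nu$.

*Two fillings share a label.* Suppose that Eq. (S4) fails. Then
$$
\Psi=\Phi_{c(0)}\cap\big[(\mathcal S_0+\dots+\mathcal S_{n-1})\otimes\mathcal H_{\Lambda\setminus B_j}\big]
$$
is a proper subspace of $\Phi_{c(0)}$. Choose a unit vector $v\in\Phi_{c(0)}$ orthogonal to $\Psi$, and put $v_t=\hat V_tv$.

The reduced states $\rho_t$ of the $v_t$ on $C$ have a common marginal $\rho'$ on $C\setminus O_0$. By Eq. (8), $\rho_t\le Q_0\,\mathbb 1\otimes\rho'$. If the $\rho_t$ were mutually orthogonal, summing over their support projectors would give $J+1\le Q_0^2=J$. So there are $t<t'$ and a label $\nu$ for which both $v_t$ and $v_{t'}$ have a nonzero component in the summand $\nu$ of Eq. (S5).

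*A local annihilation operator.* Choose unit Schmidt vectors $\xi,\xi'\in\Phi^{\rm in}_\nu$ of these two components. They have the inner occupations of $c(t)$ and $c(t')$, respectively. Let $\hat K$ act as $|\xi\rangle\langle\xi'|\otimes\mathbb 1$ on the summand $\nu$, and as zero on the other summands. It is supported on $I\cup C$.

The vector $\hat Kv_{t'}$ is nonzero. It lies in $\Phi_c$ for a set $c\subset\Lambda'$ of $n-(t'-t)$ sites. Moreover, $\hat K^\dagger\hat Kv_{t'}$ lies in $\Phi_{c(t')}$.

Therefore $u=\hat V_{t'}^\dagger\hat K^\dagger\hat Kv_{t'}$ lies in $\Phi_{c(0)}$, and it is obtained from a state with fewer than $n$ particles by operators that act outside $B_j$. This means that $u\in\Psi$. But $\langle v|u\rangle=\|\hat Kv_{t'}\|^2>0$, which contradicts the choice of $v$. This proves Eq. (S4). ∎

## References

[1] Z. Wang and K. R. A. Hazzard, Nature **637**, 314 (2025); arXiv:2308.05203.

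[2] Z. Wang, *Parastatistics and a secret communication challenge*, arXiv:2412.13360.

[3] Z. Wang, *Secret communication games and a hierarchy of quasiparticle statistics in 3+1D topological phases*, arXiv:2510.11818.

[4] Z. Wang and K. R. A. Hazzard, *On R-parastatistics I: Foundation*, arXiv:2607.26351.

[5] D. Schuricht and J. Sirker, arXiv:2511.01150.

[6] C. Giridhar and V. B. Bulchandani, arXiv:2612.04345.

[7] G. Kim *et al.*, arXiv:2611.03908.

[8] S. Doplicher, R. Haag and J. E. Roberts, Commun. Math. Phys. **23**, 199 (1971).

[9] M. Mekonnen, T. D. Galley and M. P. Müller, arXiv:2502.17576.

[10] P. Etingof and S. Gelaki, Math. Res. Lett. **5**, 551 (1998); Int. Math. Res. Not. **2000**, 223 (2000).

[11] M. A. Nielsen *et al.*, Phys. Rev. A **67**, 052301 (2003).

[12] M. B. Hastings and X.-G. Wen, Phys. Rev. B **72**, 045141 (2005); S. Bachmann, S. Michalakis, B. Nachtergaele and R. Sims, Commun. Math. Phys. **309**, 835 (2012).

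[13] N. Medina Sánchez and B. Dakić, Quantum **8**, 1473 (2024).

[14] A. Kapustin and L. Fidkowski, Commun. Math. Phys. **373**, 763 (2020); C. Zhang, M. Levin and S. Bachmann, arXiv:2107.10316.

[15] A. Kitaev, Ann. Phys. **303**, 2 (2003).

[16] A. Kitaev, Phys.-Usp. **44**, 131 (2001).

[17] S. Bravyi and A. Kitaev, Ann. Phys. **298**, 210 (2002).

[18] G. Lechner, U. Pennig and S. Wood, Adv. Math. **355**, 106769 (2019), Theorem III and Secs. 3–5.

[19] A. Nayak and J. Salzman, J. ACM **53**, 184 (2006).

[20] E. Thoma, Math. Z. **85**, 40 (1964).

[21] N. Reshetikhin, L. Takhtajan and L. Faddeev, Leningrad Math. J. **1**, 193 (1990).

[22] S. Doplicher and J. E. Roberts, Invent. Math. **98**, 157 (1989); for the graded form see also M. Müger, appendix to H. Halvorson, arXiv:math-ph/0602036.

[23] J. Bichon, A. De Rijdt and S. Vaes, Commun. Math. Phys. **262**, 703 (2006).

[24] S. Bravyi and M. Vyalyi, Quantum Inf. Comput. **5**, 187 (2005).
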